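# On blowing down minimally elliptic singularities

Claude

*Autonomous unpublished manuscript*

## Introduction

We determine the surface singularities for which the rational blow-down formula of Fintushel and Stern holds with an arbitrary filling.

Let $x$ be a normal complex surface singularity whose link $Y$ is a rational homology sphere. Let $N$ be a regular neighborhood of the exceptional curve of the minimal resolution, and let $K$ be its canonical class. Write $\mathfrak k$ for the canonical spin$^c$ structure on $N$, so that $c_1(\mathfrak k)=-K$, and set $\mathfrak s_0=\mathfrak k|Y$. All 4-manifolds below are smooth, compact, connected and oriented.

A *replacement* for $N$ is a spin$^c$ 4-manifold $(B,\mathfrak t)$ with boundary $(Y,\mathfrak s_0)$ such that
$$b_1(B)=b_2^+(B)=0,\qquad c_1(\mathfrak t)^2+b_2(B)=K^2+b_2(N).$$
The last condition says that exchanging $N$ for $B$ preserves the expected dimension of the Seiberg–Witten moduli space. If $K^2+b_2(N)=0$, every rational homology ball over which $\mathfrak s_0$ extends gives a replacement. A *complement* is a spin$^c$ 4-manifold $(M,\mathfrak s)$ with boundary $(-Y,\mathfrak s_0)$ and $b_2^+(M)\ge2$. A bar over a spin$^c$ structure denotes its conjugate.

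**Theorem 0.1.** *The following are equivalent.*

(i) *The singularity $x$ is rational or minimally elliptic.*

(ii) *For every replacement $(B,\mathfrak t)$ there exists $\mathfrak t'\in\{\mathfrak t,\bar{\mathfrak t}\}$, restricting to $\mathfrak s_0$, such that*
$$SW(M\cup B,\ \mathfrak s\cup\mathfrak t')\equiv SW(M\cup N,\ \mathfrak s\cup\mathfrak k)\pmod 2$$
*for every complement $(M,\mathfrak s)$.*

No complex or symplectic structure is assumed on $B$ or $M$. In particular we obtain:

**Corollary 0.2.** *Let $X$ be a smooth projective surface with $p_g(X)>0$. Suppose that $X$ contains disjoint minimal resolutions $N_1,\dots,N_r$ of rational or minimally elliptic singularities whose links are rational homology spheres. Then every manifold obtained by exchanging the $N_i$ for replacements has an odd Seiberg–Witten invariant.*

In the minimally elliptic case one can also remove a piece with $b_2^+>0$, such as a Milnor fiber.

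**Theorem 0.3.** *Let $x$ be minimally elliptic, let $(M,\mathfrak s)$ be a complement, and let $(W,\mathfrak u)$ have boundary $(Y,\mathfrak s_0)$ and $b_2^+(W)>0$. Suppose that $SW(M\cup W,\mathfrak s\cup\mathfrak u)$ is odd. Then, for every replacement $(B,\mathfrak t)$, exactly one of*
$$SW(M\cup B,\ \mathfrak s\cup\mathfrak t),\qquad SW(M\cup B,\ \mathfrak s\cup\bar{\mathfrak t})$$
*is odd.*

The rational blow-down was introduced by Fintushel and Stern [6] for certain linear chains of spheres, and was extended by Park [14] to further chains. Stipsicz, Szabó and Wahl [16] studied it for more general plumbing trees. In these constructions the invariants are preserved because the boundary is an $L$-space, that is, its reduced Floer homology vanishes. The same argument applies to every rational singularity, so that case of Theorem 0.1 is known.

The link of a nonrational singularity can also bound a rational ball. The first example is $\Sigma(2,3,7)$, due again to Fintushel and Stern [4]. Here the reduced Floer homology is nonzero, and the relative invariant of a filling is no longer determined by its homology. Thus the usual argument does not show that blowing down leaves any nonzero invariant.

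Several earlier results are close to ours. Stipsicz and Szabó [15] studied gluing along $\Sigma(2,3,11)$. Bodnár and Plamenevskaya [3] located the canonical contact class of a singularity link in its graded root. Lin [11] used reduced monopole Floer homology of rank one, together with conjugation symmetry, to constrain indefinite Stein fillings. We use the same two features to treat arbitrary smooth fillings. The Floer homology computation on which we depend is Némethi's [13].

The proof runs as follows. For a minimally elliptic singularity, the relevant graded piece of Floer homology over $\mathbb Z/2$ has dimension at most two. Hence it contains at most two elements that can be relative invariants of negative definite fillings. By placing $N$ inside a minimal surface of general type, we show that $\mathfrak k$ and $\bar{\mathfrak k}$ already account for both. For any other nonrational singularity, the fundamental cycle yields a replacement that violates (ii). Section 1 collects the results we quote, Section 2 identifies the two classes, and Section 3 proves the theorems.

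The question answered here concerns the range of a standard construction; it is not a named conjecture. Our results do not cover links with $b_1>0$ or complements with $b_2^+=1$. Nor do they decide which minimally elliptic links bound rational balls.

## 1. Preliminary results

### 1.1. Generalities on monopole invariants

Let $X$ be closed with $b_2^+(X)\ge2$. For a spin$^c$ structure $\mathfrak s$, set
$$d(\mathfrak s)=\tfrac14\bigl(c_1(\mathfrak s)^2-2e(X)-3\sigma(X)\bigr).$$
The invariant $SW(X,\mathfrak s)$ is the evaluation of $U^{d(\mathfrak s)/2}$ on the moduli space if $d(\mathfrak s)$ is even and nonnegative, and is zero otherwise. We use the following standard facts.

**Proposition 1.1.**

(i) $SW(X,\bar{\mathfrak s})=\pm SW(X,\mathfrak s)$.

(ii) *If $X$ is a projective surface with $p_g>0$, its canonical spin$^c$ structure has invariant $\pm1$. If moreover $X$ is minimal of general type, only this structure and its conjugate have nonzero invariant* [17], [12, Chapter 7].

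(iii) *If $\tilde{\mathfrak s}$ is a spin$^c$ structure on $X\#\overline{\mathbb P}{}^2$ which restricts to $\mathfrak s$ on $X$, and $d(\tilde{\mathfrak s})\ge0$, then $SW(X\#\overline{\mathbb P}{}^2,\tilde{\mathfrak s})=\pm SW(X,\mathfrak s)$* [5].

Let $\mathbb F$ be $\mathbb Z/2$ or $\mathbb Q$, and consider the natural homogeneous map of monopole Floer groups
$$p\colon \widehat{HM}(Y,\mathfrak s_0;\mathbb F)\longrightarrow\overline{HM}(Y,\mathfrak s_0;\mathbb F).$$
Its kernel is the reduced group $HM_{\rm red}(Y,\mathfrak s_0;\mathbb F)$. Since $Y$ is a rational homology sphere, the target is $\mathbb F[U,U^{-1}]$, which has dimension at most one in each degree.

A spin$^c$ 4-manifold $(W,\mathfrak u)$ with boundary $(Y,\mathfrak s_0)$ has a relative invariant
$$\psi(W,\mathfrak u)\in\widehat{HM}(Y,\mathfrak s_0;\mathbb F).$$
This is the image of the generator of $\widehat{HM}(S^3)$ under the cobordism obtained by removing a ball from $W$. Over $\mathbb Q$ we fix homology orientations throughout. The next proposition is contained in [8, §§3.5, 27, 28, 39].

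**Proposition 1.2.**

(i) *If $b_1(W)=b_2^+(W)=0$, then $p\,\psi(W,\mathfrak u)\ne0$, and $\psi(W,\mathfrak u)$ is homogeneous of a degree that depends only on $c_1(\mathfrak u)^2+b_2(W)$.*

(ii) *If $b_2^+(W)>0$, then $p\,\psi(W,\mathfrak u)=0$.*

(iii) *Every complement $(M,\mathfrak s)$ determines a linear form $\varphi_{M,\mathfrak s}$ on $\widehat{HM}(Y,\mathfrak s_0;\mathbb F)$ such that, for all $(W,\mathfrak u)$,*
$$SW(M\cup W,\ \mathfrak s\cup\mathfrak u)=\varphi_{M,\mathfrak s}\bigl(\psi(W,\mathfrak u)\bigr)\quad\text{in }\mathbb F.$$

In (iii) the structure $\mathfrak s\cup\mathfrak u$ is unique because $H^1(Y;\mathbb Z)=0$. The form $\varphi_{M,\mathfrak s}$ comes from the map $\overrightarrow{HM}$ of the punctured manifold $M$, which is defined because $b_2^+(M)\ge2$.

### 1.2. Rational and minimally elliptic singularities

Let $D_1,\dots,D_n$ be the exceptional curves in $N$. By minimality, $K\cdot D_i\ge0$ for all $i$. Since $b_1(Y)=0$, the manifold $N$ is homotopy equivalent to a wedge of 2-spheres. In particular $b_1(N)=0$ and $H^2(N;\mathbb Z)$ is torsion free.

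Let $Z$ be the fundamental cycle, that is, the smallest nonzero effective cycle with $Z\cdot D_i\le0$ for all $i$. Its arithmetic genus is
$$p_a(Z)=1+\tfrac12(K+Z)\cdot Z.$$

**Proposition 1.3.**

(i) *We have $p_a(Z)\ge0$, with equality if and only if $x$ is rational* [1].

(ii) *The singularity $x$ is minimally elliptic if and only if $(K+Z)\cdot D_i=0$ for all $i$* [10, Theorem 3.4].

(iii) *The dimension of $HM_{\rm red}(Y,\mathfrak s_0;\mathbb F)$ is $0$ if $x$ is rational and $1$ if $x$ is minimally elliptic.*

Part (iii) was proved for Heegaard Floer homology by Némethi [13, §§6, 8]. It transfers to monopole Floer homology by the isomorphism of Kutluhan, Lee and Taubes [9]. We need only this dimension, and no comparison of absolute gradings or cobordism maps.

## 2. The two relative invariants of a resolution

### 2.1. A test surface

**Lemma 2.1.** *For every $x$ there is a minimal surface of general type $X_*$, with $p_g(X_*)>0$, which contains $N$.*

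*Proof.* By Artin's algebraization theorem [2], we may take $x$ to be the only singular point of a normal projective surface $S$. Let $X_0\to S$ be the minimal resolution, and let $H$ be the pullback of a very ample class on $S$.

We claim that $K_{X_0}+3H$ is nef. By the cone theorem it suffices to check this on extremal rational curves $C$ with $0<-K_{X_0}\cdot C\le3$. Such a curve is not one of the $D_i$, since $K\cdot D_i\ge0$. Hence $H\cdot C\ge1$, which proves the claim. It follows that $K_{X_0}+mH$ is nef and big for $m\ge4$.

Let $X_*$ be the double cover of $X_0$ branched along a general member of $|2mH|$. This curve is smooth and misses the $D_i$. The class $K_{X_*}$ is the pullback of $K_{X_0}+mH$, so $X_*$ is minimal of general type. Since $h^2(K_{X_0}+mH)=0$, we have
$$p_g(X_*)\ge h^0(K_{X_0}+mH)\ge\chi(\mathcal O_{X_0})+\tfrac m2\,H\cdot(K_{X_0}+mH),$$
and the right side is positive for large $m$.

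Finally, the cover is pulled back from a cover of $S$ that is unramified at $x$. It is therefore trivial over $N$, if $N$ is chosen small enough. ∎

Write $X_*=M_*\cup N$, and let $\mathfrak s_*$ be the restriction to $M_*$ of the canonical spin$^c$ structure. Then $b_2^+(M_*)=2p_g(X_*)+1\ge3$, so $(M_*,\mathfrak s_*)$ is a complement.

**Lemma 2.2.** *We have $SW(X_*,\mathfrak s_*\cup\mathfrak k)=\pm1$. If $\mathfrak u$ is a spin$^c$ structure on $N$ extending $\mathfrak s_0$, and $c_1(\mathfrak u)\ne-K$, then $SW(X_*,\mathfrak s_*\cup\mathfrak u)=0$.*

*Proof.* The first statement is Proposition 1.1(ii). For the second, use the orthogonal splitting
$$H^2(X_*;\mathbb Q)=H^2(M_*;\mathbb Q)\oplus H^2(N;\mathbb Q)$$
to write $K_{X_*}=K_*+K$. Since $K_{X_*}^2>0$ and $K^2\le0$, we have $K_*\ne0$.

The first Chern class of $\mathfrak s_*\cup\mathfrak u$ is $-K_*+c_1(\mathfrak u)$. It differs from $K_{X_*}$ because $K_*\ne0$, and from $-K_{X_*}$ because $c_1(\mathfrak u)\neq -K$. Now apply Proposition 1.1(ii). ∎

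### 2.2. The minimally elliptic case

In this subsection $x$ is minimally elliptic. By Proposition 1.3(ii) and the absence of torsion in $H^2(N;\mathbb Z)$, the class $K$ is Poincaré dual to $-Z$. Thus $K\neq0$, and $K$ restricts to zero in $H^2(Y;\mathbb Z)$. As $\bar{\mathfrak k}=\mathfrak k\otimes K$, we conclude that $\bar{\mathfrak s}_0=\mathfrak s_0$. So the conjugate of a replacement is a replacement, and the conjugate of a complement is a complement.

Set
$$\psi_+=\psi(N,\mathfrak k),\qquad \psi_-=\psi(N,\bar{\mathfrak k}).$$
By Proposition 1.2(i), these classes lie in the same graded piece $G$ of $\widehat{HM}(Y,\mathfrak s_0;\mathbb F)$. So does the relative invariant of every replacement.

**Proposition 2.3.** *The classes $\psi_+,\psi_-$ form a basis of $G$. If $\mathbb F=\mathbb Z/2$, then:*

(i) *$\psi_+$ and $\psi_-$ are the only elements of $G$ outside $\ker p$;*

(ii) $HM_{\rm red}(Y,\mathfrak s_0)=\{0,\ \psi_++\psi_-\}$.

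*Proof.* Let $\varphi_+=\varphi_{M_*,\mathfrak s_*}$ and $\varphi_-=\varphi_{M_*,\bar{\mathfrak s}_*}$. Since $c_1(\bar{\mathfrak k})=K\ne-K$, Lemma 2.2 and Proposition 1.1(i) give
$$\varphi_+(\psi_+)=\pm1,\qquad\varphi_+(\psi_-)=0,\qquad\varphi_-(\psi_+)=0,\qquad\varphi_-(\psi_-)=\pm1.\tag{2.1}$$
Hence $\psi_+$ and $\psi_-$ are linearly independent. On the other hand, $\dim p(G)\le1$, and $\dim\ker p=1$ by Proposition 1.3(iii). So $\dim G=2$ and $\ker p\subset G$.

Over $\mathbb Z/2$, the space $G$ has four elements, two of which lie outside $\ker p$. By Proposition 1.2(i), these two are $\psi_+$ and $\psi_-$. The remaining two form $\ker p$. ∎

**Proposition 2.4.** *Let $\mathbb F=\mathbb Z/2$ and let $(B,\mathfrak t)$ be a replacement. Then*
$$\{\psi(B,\mathfrak t),\ \psi(B,\bar{\mathfrak t})\}=\{\psi_+,\ \psi_-\}.$$

*Proof.* By Propositions 1.2(i) and 2.3(i), each of the two classes on the left is $\psi_+$ or $\psi_-$. Conjugation symmetry on the closed manifold $M_*\cup B$ gives
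$$\varphi_+\bigl(\psi(B,\bar{\mathfrak t})\bigr)=SW(M_*\cup B,\ \mathfrak s_*\cup\bar{\mathfrak t})=SW(M_*\cup B,\ \bar{\mathfrak s}_*\cup\mathfrak t)=\varphi_-\bigl(\psi(B,\mathfrak t)\bigr).$$
By (2.1), the left side is nonzero exactly when $\psi(B,\bar{\mathfrak t})=\psi_+$. The right side is nonzero exactly when $\psi(B,\mathfrak t)=\psi_-$. Thus the two classes are distinct. ∎

## 3. The blow-down formula and its converse

### 3.1. Rational and minimally elliptic singularities

*Proof that* (i) *implies* (ii) *in Theorem 0.1.* Take $\mathbb F=\mathbb Z/2$.

If $x$ is rational, then $p$ is injective, so each graded piece of $\widehat{HM}(Y,\mathfrak s_0)$ has at most one nonzero element. Proposition 1.2(i) then gives $\psi(B,\mathfrak t)=\psi(N,\mathfrak k)$, and we set $\mathfrak t'=\mathfrak t$.

If $x$ is minimally elliptic, Proposition 2.4 provides $\mathfrak t'\in\{\mathfrak t,\bar{\mathfrak t}\}$ with $\psi(B,\mathfrak t')=\psi(N,\mathfrak k)$.

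In both cases (ii) follows from Proposition 1.2(iii). ∎

*Proof of Corollary 0.2.* Begin with the canonical spin$^c$ structure of $X$, whose invariant is odd, and exchange the $N_i$ one at a time. Each exchange preserves $b_2^+=2p_g(X)+1\ge3$ and leaves the spin$^c$ structure on the remaining $N_j$ unchanged. So Theorem 0.1(ii) applies at every step. ∎

*Proof of Theorem 0.3.* Take $\mathbb F=\mathbb Z/2$. By hypothesis, $\varphi_{M,\mathfrak s}(\psi(W,\mathfrak u))=1$. By Proposition 1.2(ii), $\psi(W,\mathfrak u)$ is therefore a nonzero element of $\ker p$. Propositions 2.3(ii) and 2.4 give
$$\psi(W,\mathfrak u)=\psi_++\psi_-=\psi(B,\mathfrak t)+\psi(B,\bar{\mathfrak t}).$$
Applying $\varphi_{M,\mathfrak s}$ shows that the sum of the two invariants of $M\cup B$ is odd. ∎

There is also a formula over the integers.

**Theorem 3.1.** *Let $x$ be minimally elliptic and let $(B,\mathfrak t)$ be a replacement. There are integers $a,b$, with $a+b$ odd, such that for every complement $(M,\mathfrak s)$,*
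$$SW(M\cup B,\ \mathfrak s\cup\mathfrak t)=a\,SW(M\cup N,\ \mathfrak s\cup\mathfrak k)+b\,SW(M\cup N,\ \mathfrak s\cup\bar{\mathfrak k}).$$

*Proof.* Take $\mathbb F=\mathbb Q$. By Proposition 2.3 we can write $\psi(B,\mathfrak t)=a\psi_++b\psi_-$ with $a,b\in\mathbb Q$. The formula follows from Proposition 1.2(iii). By (2.1),
$$a=\pm SW(M_*\cup B,\ \mathfrak s_*\cup\mathfrak t),\qquad b=\pm SW(M_*\cup B,\ \bar{\mathfrak s}_*\cup\mathfrak t),$$
so $a$ and $b$ are integers. By Proposition 2.4 and (2.1) modulo two, exactly one of them is odd. ∎

### 3.2. All other singularities

*Proof that* (ii) *implies* (i) *in Theorem 0.1.* Suppose that $x$ is neither rational nor minimally elliptic. By Proposition 1.3(i), the integer $j=p_a(Z)-1$ is nonnegative.

Let $\mathfrak u=\mathfrak k\otimes\mathcal O(-Z)$. It restricts to $\mathfrak s_0$ on $Y$, and
$$c_1(\mathfrak u)=-(K+2Z),\qquad c_1(\mathfrak u)^2=K^2+4(K+Z)\cdot Z=K^2+8j.$$
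Let $B=N\#\,j\,\overline{\mathbb P}{}^2$. Let $\mathfrak t$ agree with $\mathfrak u$ on $N$ and have first Chern class three times a generator on each of the other summands. Then
$$c_1(\mathfrak t)^2+b_2(B)=(K^2+8j-9j)+(b_2(N)+j)=K^2+b_2(N).$$
Thus $(B,\mathfrak t)$ is a replacement.

We test (ii) on the complement $(M_*,\mathfrak s_*)$. Here $M_*\cup B=X_*\#\,j\,\overline{\mathbb P}{}^2$ and $d(\mathfrak s_*\cup\mathfrak t)=0$. Since $Z\ne0$, we have $c_1(\mathfrak u)\ne-K$. So Proposition 1.1(iii) and Lemma 2.2 give
$$SW(M_*\cup B,\ \mathfrak s_*\cup\mathfrak t)=\pm SW(X_*,\ \mathfrak s_*\cup\mathfrak u)=0.$$

Suppose that $\bar{\mathfrak t}$ also restricts to $\mathfrak s_0$. We have $c_1(\bar{\mathfrak u})=K+2Z$. This equals $-K$ only if $K+Z=0$, which Proposition 1.3(ii) excludes. The same argument therefore gives
$$SW(M_*\cup B,\ \mathfrak s_*\cup\bar{\mathfrak t})=0.$$

But $SW(M_*\cup N,\mathfrak s_*\cup\mathfrak k)=\pm1$. So no choice of $\mathfrak t'$ satisfies (ii). ∎

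### 3.3. An example

The singularity $z_1^2+z_2^3+z_3^7=0$ is minimally elliptic, with link $\Sigma(2,3,7)$. The exceptional curve $D$ of its minimal resolution is a cuspidal rational curve with $D^2=-1$ and $K=-D$. Hence $K^2+b_2(N)=0$. The link is an integral homology sphere, so it has only one spin$^c$ structure. Every rational ball that it bounds, with any spin$^c$ structure, is therefore a replacement. Such a ball exists by [4].

**Corollary 3.2.** *Let $B$ be any rational homology ball with boundary $\Sigma(2,3,7)$, oriented as the link.*

(i) *Let $X$ be a smooth projective surface with $p_g>0$ containing a rational curve of self-intersection $-1$ whose only singularity is an ordinary cusp. Exchanging a neighborhood of this curve for $B$ gives a manifold with an odd Seiberg–Witten invariant.*

(ii) *Let $X$ be a closed 4-manifold with $b_2^+(X)\ge4$ and an odd Seiberg–Witten invariant. Suppose that $X$ contains the Milnor fiber $W$ of the singularity above. Then $(X-\operatorname{int}W)\cup B$ has an odd Seiberg–Witten invariant.*

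*Proof.* In (i), the neighborhood of the curve is the minimal resolution of a minimally elliptic singularity with link $\Sigma(2,3,7)$, so Corollary 0.2 applies. In (ii), we have $b_2^+(W)=2$, so the complement of $W$ has $b_2^+\ge2$ and Theorem 0.3 applies. ∎

Since $b_2^-(W)=10$, the operation in (ii) lowers $b_2^+$ by two, raises the signature by eight, and preserves $2e+3\sigma$. It applies, for instance, to the elliptic surfaces $E(n)$ with $n\ge3$, which contain $W$ [7]. For even $n$, the resulting manifolds have an odd Seiberg–Witten invariant and an even intersection form of signature $8\bmod16$.
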